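\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{mthm*}{Main Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prob*}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\title{Gr\"obner bases for Richardson patch ideals\\ in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Richardson patch ideals are the local defining ideals of Richardson varieties; they include the Schubert patch ideals. We construct Gr\"obner bases for them, and for Kazhdan--Lusztig ideals, in the Bott--Samelson coordinates of arbitrary reduced words. In types $A,B,C,D$ and $G_2$ the basis elements have closed formulas indexed by walks on a Dynkin diagram. In the other four types they come from a finite recursion. The type $C$ case solves a problem of Escobar, Fink, Rajchgot and Woo. We also prove that the essential minors of every type $A$ Richardson patch ideal form a Gr\"obner basis. This extends a theorem of Neye and solves a problem of Insko and Yong.
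\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be an algebraically closed field of any characteristic, and let $G$ be a simple, simply connected group over $\K$. Fix opposite Borel subgroups $B_\pm$, with unipotent radicals $N_\pm$ and common torus $T$. Let $W$ be the Weyl group and $w_0$ its longest element. In the flag variety $B_-\backslash G$, write $X_w$ and $\Omega_u$ for the closures of the cells $X_w^\circ=B_-\backslash B_-wB_+$ and $\Omega_u^\circ=B_-\backslash B_-uB_-$. The open set $U_v=\Omega^\circ_{w_0}w_0v$ is an affine space centered at $v\in W$. We call
\[\mathcal M_{v,w}^u:=U_v\cap X_w\cap\Omega_u\]
a \textbf{Richardson patch}, and its vanishing ideal a \textbf{Richardson patch ideal}. The case $u=w_0$ gives the \textbf{Schubert patch ideals}. The ideal of $\Omega_v^\circ\cap X_w$ in the cell $\Omega_v^\circ$ is a \textbf{Kazhdan--Lusztig ideal}.

In type $A$, the essential minors form a Gr\"obner basis for Schubert determinantal ideals (Knutson and Miller \cite{KM05}), for Kazhdan--Lusztig ideals (Woo and Yong \cite{WY}), and for Schubert patch ideals (Neye \cite{Ne}, proving a conjecture of Yong). Elek and Huang \cite{EH} treated Kazhdan--Lusztig ideals in affine type $A$, using a preferred reduced word. For patches of Grassmannians see \cite{Kr,GR,RU}.

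In general type, Knutson \cite{Kn08,Kn09} proved that Kazhdan--Lusztig ideals degenerate to Stanley--Reisner ideals of subword complexes, but did not give the Gr\"obner bases. A Gr\"obner basis of a different kind, in other coordinates, comes from standard monomial theory \cite[Proposition 9.6.1]{LLM}. Escobar, Fink, Rajchgot and Woo \cite{EFRW} proved that the essential minors are a Gr\"obner basis in type $C$ when $v$ is $123$-avoiding (in their conventions), and showed that this can fail for other $v$. The following two problems have been posed.

\begin{prob*}[{\cite[Section 8]{EFRW}}]
Give combinatorially defined Gr\"obner bases for all type $C$ Kazhdan--Lusztig ideals.
\end{prob*}

\begin{prob*}[{\cite[Problem 7.3]{IY}}]
Give an explicit Gr\"obner basis for type $A$ Richardson patch ideals.
\end{prob*}

We solve both. Our main result is the following.

\begin{mthm*}
In every Lie type, and in the Bott--Samelson coordinates of any reduced words, all Richardson patch ideals and Kazhdan--Lusztig ideals have Gr\"obner bases with squarefree leading terms, obtained by substitution from one finite list of functions depending only on $G$. In types $A$ and $C$ these functions are explicit bordered determinants. In types $B$, $D$ and $G_2$ they are bordered determinants and explicit traces on the spin module.
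\end{mthm*}

The precise statement is Theorem \ref{thm:main}. In types $E_6,E_7,E_8,F_4$ we obtain the functions by a recursion, and we do not have a closed formula. For the matrix coordinates used in \cite{IY,Ne}, we prove:

\begin{thm*}
The essential minors of every type $A$ Richardson patch ideal form a Gr\"obner basis for an explicit term order.
\end{thm*}

This is Theorem \ref{thm:minors}. Its case $u=w_0$ is Yong's conjecture, with the same initial ideal as in \cite{Ne}. The term order of \cite{Ne} does not work for general $u$.

The initial ideals in the Main Theorem are Knutson's, and our Lemma \ref{lem:upper} is a short proof of one half of his theorem, using the same degeneration of one variable at a time. What is new is the bases. We pass from Schubert to Richardson varieties by the product decomposition of Knutson, Woo and Yong \cite{KWY}, and Theorem \ref{thm:minors} also uses the theorem of \cite{WY}. The use of walks was suggested by the description of Bruhat order through ideals of preprojective algebras \cite{BIRS,ORT}, which is not needed in the proofs.

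\subsection*{Structure of the paper}
Section \ref{sec:back} sets up coordinates. Section \ref{sec:key} proves the key lemma, a criterion for a family of functions to yield Gr\"obner bases for all words at once. Section \ref{sec:main} constructs such families and proves the Main Theorem. Section \ref{sec:minors} treats essential minors.

\section{Background on Words and Schubert Varieties}\label{sec:back}

\subsection{Words and Subword Complexes}
Each node $i$ of the Dynkin diagram has a simple root $\alpha_i$, a reflection $s_i$, a homomorphism $\varphi_i:SL_2\to G$ and a fundamental weight $\omega_i$. We regard $\omega_i$ as a character of $B_-$. A \textbf{word} is a sequence $Q=(i_1,\dots,i_l)$ of nodes. It \textbf{contains} $w$ if some subword is a reduced word for $w$. A \textbf{cutting} $Q=Q_1\cdots Q_m$ divides $Q$ into consecutive blocks, which may be empty.

Give $\K[t_1,\dots,t_l]$ the lexicographic order with $t_1\succ\cdots\succ t_l$. For a set $F$ of positions, put $t^F=\prod_{k\in F}t_k$, and let $Q\setminus F$ be the word left after deleting them. The ideal
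\[J_{Q,w}:=\langle\, t^F \mid Q\setminus F\text{ does not contain }w\,\rangle\]
is the Stanley--Reisner ideal of the subword complex of $(Q,w)$ \cite{KM04}.

\subsection{Kazhdan--Lusztig Ideals}
Set
\[a_i(t):=\varphi_i\begin{pmatrix}t&-1\\1&0\end{pmatrix},\qquad g_Q(t):=a_{i_1}(t_1)\cdots a_{i_l}(t_l).\]
For a block $Q_j$ of a cutting, $g_{Q_j}$ is the product of the corresponding factors of $g_Q$; it is $1$ if $Q_j$ is empty. Let $I_{Q,w}$ be the vanishing ideal of
\[Y_{Q,w}:=\{t\in\K^l\mid B_-g_Q(t)\in X_w\}.\]
If $Q$ is a reduced word for $v$, then $t\mapsto B_-g_Q(t)$ is an isomorphism $\K^l\to\Omega_v^\circ$. These are the \textbf{Bott--Samelson coordinates}, and in them the Kazhdan--Lusztig ideal is $I_{Q,w}$.

We use two standard facts. First, $X_w=\bigcup_{y\ge w}X_y^\circ$ has codimension $\ell(w)$. Second, for $g\in G$ and a node $i$, the points $B_-a_i(t)g$ with $t\in\K$, together with the point $B_-g$ at $t=\infty$, form a projective line, the \textbf{$i$-line} of $g$. It lies in $X^\circ_y\cup X^\circ_{s_iy}$ for some $y<s_iy$, and exactly one of its points is in $X^\circ_{s_iy}$.

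\subsection{Richardson Patch Ideals}
Write $z\in U_v$ as $B_-nv$ with $n\in N_+$. Factor $n=n'n''=m''m'$ with $n',m'\in N_+\cap vN_-v^{-1}$ and $n'',m''\in N_+\cap vN_+v^{-1}$. Put $\eta_1(z)=B_-n'v$ and $\eta_2(z)=B_-m''v$. The following refines \cite[Lemma A.4]{KL}.

\begin{lem}[{\cite[Lemma 2.1]{KWY}}]\label{lem:kwy}
The map $(\eta_1,\eta_2):U_v\to\Omega_v^\circ\times X_v^\circ$ is a $T$-equivariant isomorphism. The point $z$ is in the $B_+$-orbit of $\eta_1(z)$ and in the $B_-$-orbit of $\eta_2(z)$. Hence $\mathcal M^u_{v,w}\cong(\Omega_v^\circ\cap X_w)\times(X_v^\circ\cap\Omega_u)$.
\end{lem}

Right multiplication by $w_0$ carries $X_v^\circ\cap\Omega_u$ onto $\Omega_{vw_0}^\circ\cap X_{uw_0}$. Choose reduced words $Q$ for $v$ and $\widetilde Q$ for $vw_0$. The equations $\eta_1(z)=B_-g_Q(t)$ and $\eta_2(z)w_0=B_-g_{\widetilde Q}(\tilde t)$ define Bott--Samelson coordinates $(t,\tilde t)$ on $U_v$, and in these coordinates
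\begin{equation}\label{eq:product}
\mathcal M^u_{v,w}=Y_{Q,w}\times Y_{\widetilde Q,uw_0}.
\end{equation}

\section{Gr\"obner Bases via Monic Functions}\label{sec:key}

\subsection{Leading Terms}

\begin{defn}
Let $c=(c_1,\dots,c_m)$ be a sequence of nodes. If $m=0$, the \textbf{$c$-monic} functions are the constants $\pm1$. If $m\geq1$, a function $f\in\K[G^m]$ is $c$-monic if
\[f(\gamma h_1,h_2,\dots,h_m)=\omega_{c_1}(\gamma)f(h_1,\dots,h_m)\qquad\text{for all }\gamma\in B_-,\]
and $f(1,h_2,\dots,h_m)$ is $(c_2,\dots,c_m)$-monic.
\end{defn}

\begin{lem}\label{lem:lead}
If $f$ is $c$-monic and $Q=Q_1\cdots Q_m$ is a cutting, then $f(g_{Q_1},\dots,g_{Q_m})$ has leading term
\[\pm\prod_{j=1}^m\ \prod_{k\text{ in }Q_j,\ i_k=c_j}t_k.\]
\end{lem}

\begin{proof}
Induct on $l+m$. If $Q_1$ is empty, pass to $f(1,h_2,\dots,h_m)$. Otherwise write $g_{Q_1}=a_i(t_1)h$, and consider the function $x\mapsto f(\varphi_i(x)h,g_{Q_2},\dots,g_{Q_m})$ on $SL_2$. Let $f'$ be its value at $x=1$; the induction hypothesis applies to $f'$. If $i\ne c_1$, the function is left invariant under lower triangular matrices, hence constant, and our polynomial is $f'$. If $i=c_1$, it is left semi-invariant of weight one, hence a linear form in the first row of $x$. Our polynomial is then $t_1f'+f''$, with $f'$ and $f''$ free of $t_1$.
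\end{proof}

\begin{lem}\label{lem:upper}
For every word $Q$ and every $w\in W$, we have $\init(I_{Q,w})\subseteq J_{Q,w}$.
\end{lem}

\begin{proof}
If $l=0$, a nonzero constant lies in $I_{Q,w}$ only when $w\neq e$, and then $1\in J_{Q,w}$. For $l>0$ write $Q=(i,Q')$, $t=(t_1,t')$ and $s=s_i$.

We first show, by induction on $l$, that $Y^\circ_{Q,y}:=\{t\mid B_-g_Q(t)\in X_y^\circ\}$ has dimension at most $l-\ell(y)$. If $t\in Y^\circ_{Q,y}$, then $t'\in Y^\circ_{Q',y}\cup Y^\circ_{Q',sy}$. This gives the bound when $sy>y$. When $sy<y$, the coordinate $t_1$ is determined by $t'$, so the dimension is at most $l-1-\ell(sy)=l-\ell(y)$. It follows that $\dim Y_{Q,w}\le l-\ell(w)$.

The $i$-lines of the elements $g_{Q'}(t')$ define a morphism $\mathbb P^1\times\K^{l-1}\to B_-\backslash G$. Let $Z$ be the preimage of $X_w$. The target is smooth, so every component of $Z$ has dimension at least $l-\ell(w)$. The part of $Z$ at $t_1=\infty$ is $Y_{Q',w}$, whose dimension is smaller. Therefore $Y_{Q,w}$ is dense in $Z$.

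Now let $0\ne f\in I_{Q,w}$, and write $f=t_1^rf'+(\text{terms of lower degree in }t_1)$ with $0\ne f'\in\K[t']$. Let $F$ and $F'$ be the supports of $\init(f)$ and $\init(f')$. The homogenization of $f$ in $t_1$ vanishes on $Z$. We show by induction on $l$ that $Q\setminus F$ does not contain $w$.

If $r>0$, putting $t_1=\infty$ shows $f'\in I_{Q',w}$. So $Q\setminus F=Q'\setminus F'$ does not contain $w$.

If $r=0$, let $w'$ be the shorter of $w$ and $sw$. If $y\ge w'$, then the longer of $y$ and $sy$ is $\ge w$. So the $i$-line through any point of $X_{w'}$ meets $X_w$, and the projection of $Z$ to $\K^{l-1}$ contains $Y_{Q',w'}$. Hence $f'\in I_{Q',w'}$, and $Q'\setminus F'$ does not contain $w'$. It follows that $Q\setminus F=(i,Q'\setminus F')$ does not contain $w$.
\end{proof}

\subsection{The Key Lemma}

\begin{defn}
A \textbf{test system} for $G$ consists of a finite set $\A_w$ of nonempty sequences of nodes for each $w\in W$, and a $c$-monic function $f_{c,w}$ for each $c\in\A_w$, such that:
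\begin{itemize}
\item[(T1)] $f_{c,w}(h_1,\dots,h_m)=0$ whenever $B_-h_1\cdots h_m\in X_w$;
\item[(T2)] $\A_w\ne\emptyset$ if $w\ne e$, and $\A_{ws_i}\subseteq\A_w$ if $ws_i<w$;
\item[(T3)] if $c\in\A_w$ ends in $i$ and $ws_i>w$, then $(c,j)\in\A_w$ for some $j\ne i$.
\end{itemize}
Given a test system and a word $Q$, set
\[\G_{Q,w}:=\{f_{c,w}(g_{Q_1},\dots,g_{Q_m})\mid c=(c_1,\dots,c_m)\in\A_w,\ Q=Q_1\cdots Q_m\text{ a cutting}\}.\]
\end{defn}

\begin{lem}\label{lem:key}
For every test system, word $Q$ and $w\in W$, the set $\G_{Q,w}$ is a Gr\"obner basis for $I_{Q,w}$, and $\init(I_{Q,w})=J_{Q,w}$.
\end{lem}

\begin{proof}
We claim that if a word $R$ does not contain $w$, then there are $c\in\A_w$ and a cutting $R=R_1\cdots R_m$ such that no block $R_j$ has the letter $c_j$. Induct on the length of $R$. If $R$ is empty, then $w\ne e$ and any $c\in\A_w$ will do. Otherwise write $R=(R',i)$, and let $w'$ be the shorter of $w$ and $ws_i$. Then $R'$ does not contain $w'$, so we obtain $c\in\A_{w'}$ and a cutting of $R'$. If $c_m\ne i$, add $i$ to the last block. If $c_m=i$, use (T3) for $w'$ to replace $c$ by $(c,j)$, and add a new block $(i)$. In both cases the resulting sequence is in $\A_{w'}\subseteq\A_w$. This proves the claim.

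Let $t^F$ be a generator of $J_{Q,w}$. Apply the claim to $R=Q\setminus F$, and extend the cutting of $R$ to one of $Q$. Every occurrence of $c_j$ in $Q_j$ lies in $F$. By Lemma \ref{lem:lead}, the corresponding element of $\G_{Q,w}$ has leading term dividing $t^F$. Since $\G_{Q,w}\subseteq I_{Q,w}$ by (T1), Lemma \ref{lem:upper} gives
\[J_{Q,w}\subseteq\langle\init(\G_{Q,w})\rangle\subseteq\init(I_{Q,w})\subseteq J_{Q,w}.\qedhere\]
\end{proof}

\section{Gr\"obner Bases for Richardson Patch Ideals and Kazhdan--Lusztig Ideals}\label{sec:main}

\subsection{Walks}
Until Proposition \ref{prop:classical}, $G$ is $SL_n$, or $\mathrm{Spin}_{2n}$ with $n\ge4$. Let $V$ be the vector representation. Its basis vectors $e_a$, of weight $\epsilon_a$, are indexed by $1,\dots,n$ in type $A$, and by $1,\dots,n,-n,\dots,-1$ in type $D$, where $\epsilon_{-a}=-\epsilon_a$. In this order $B_+$ is upper triangular and $B_-$ is lower triangular. The group $W$ permutes the indices.

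The nodes are $1,\dots,n-1$ in type $A$. In type $D$ they are $1,\dots,n-2$ and two \textbf{spin nodes} $+$ and $-$. We have $\alpha_k=\epsilon_k-\epsilon_{k+1}$ and $\alpha_\pm=\epsilon_{n-1}\pm\epsilon_n$. Define the following lists, which we also treat as sets:
\[\Lambda_k=(1,\dots,k)\quad(k\ge0),\qquad\Lambda_\pm=(1,\dots,n-1,\pm n).\]
The \textbf{level} of the node $k$ is $k$, and that of a spin node is $n-1$.

A \textbf{walk} is a sequence $c=(c_1,\dots,c_m)$ of nodes, $m\ge1$, in which consecutive nodes are adjacent. Step $k$, from $c_k$ to $c_{k+1}$, is an \textbf{ascent} if the level rises and a \textbf{descent} if it falls. Their numbers are $\asc(c)$ and $\des(c)$. A walk is a \textbf{spin walk} if it visits a spin node, and is \textbf{linear} otherwise. We always write $p=c_1$, $q=c_m$ and $g=h_1\cdots h_m$.

\subsection{Bordered Determinants}

\begin{defn}\label{def:det}
Let $c$ be a linear walk. The matrix $M_c$ has
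\begin{itemize}
\item rows $(a,0)$ for $1\le a\le p$, and a row $(c_{j+1},j)$ for each ascent $j$;
\item columns $(b,m)$ for $1\le b\le q$, and a column $(c_k,k)$ for each descent $k$.
\end{itemize}
Its entry in row $(a,j)$ and column $(b,k)$ is the matrix entry $(h_{j+1}\cdots h_k)_{ab}$ if $j<k$, and $0$ otherwise. The matrix is square, since $p+\asc(c)=q+\des(c)$. Put $f_c=\det M_c$, for any ordering of the rows and columns. Call $c$ \textbf{$w$-admissible} if
\[|w\Lambda_q\setminus\Lambda_p|>\asc(c).\]
\end{defn}

\begin{lem}\label{lem:det}
For a linear walk $c$, the function $f_c$ is $c$-monic. If $c$ is $w$-admissible, then $f_c$ vanishes when $B_-g\in X_w$, and $c$ is $y$-admissible for all $y\ge w$.
\end{lem}

\begin{proof}
The element $h_1$ occurs only in the rows $(a,0)$. Replacing it by $\gamma h_1$ multiplies these rows by the northwest $p\times p$ block of $\gamma$, which has determinant $\omega_p(\gamma)$. Now put $h_1=1$ and $c'=(c_2,\dots,c_m)$. If $m=1$, then $f_c=\pm1$. If step $1$ is an ascent, then $M_c$ becomes $M_{c'}$. If it is a descent, the only nonzero entry of column $(p,1)$ is a $1$ in row $(p,0)$, and deleting this row and column leaves $M_{c'}$. So $f_c$ is $c$-monic.

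For $g\in B_-wB_+$, the northwest $p\times q$ submatrix of $g$ has rank $|w\Lambda_q\cap\Lambda_p|$. Admissibility says that this rank is less than $q-\asc(c)$. This is a closed condition, so it holds over all of $X_w$, and in particular at each $y\ge w$. The matrix $M_c$ is this submatrix bordered by $\asc(c)$ rows and $\des(c)$ columns. Its rank is therefore less than its size $q+\des(c)$.
\end{proof}

\subsection{Spinor Traces}
Let $G=\mathrm{Spin}_{2n}$; see \cite{Ch} for the facts recalled here. The Clifford algebra $\Cl$ is generated by the $e_a$, with $e_a^2=0$ and $e_ae_b+e_be_a=\delta_{a,-b}$. The group $G$ lies in its even part and acts on $V$ by conjugation. Let $\Cl^{\le d}$ be the span of the products of at most $d$ vectors. This filtration is stable under conjugation, and its associated graded algebra is $\bigwedge V$. For $X$ even or odd, put
\[\partial_aX=e_aX-(-1)^{|X|}Xe_a.\]
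Then $\partial_a$ is the odd derivation with $\partial_ae_b=\delta_{a,-b}$. It lowers the filtration by one and induces contraction on $\bigwedge V$.

A \textbf{sign set} $\sigma$ is a set containing exactly one of $\pm i$ for each $1\le i\le n$. To \textbf{flip} coordinate $i$ is to exchange $i$ and $-i$. Let $\sgn\sigma$ be $+$ or $-$ according as $\sigma$ has an even or odd number of negative elements; $W$ preserves $\sgn$. We have $\Cl=\mathrm{End}(S)$, where the spin module $S$ has a basis of weight vectors $\psi_\sigma$. If $-a\in\sigma$, then $e_a\psi_\sigma=\pm\psi_{\sigma'}$, where $\sigma'$ is $\sigma$ with coordinate $|a|$ flipped. Otherwise $e_a\psi_\sigma=0$. The projection $\pi_\pm$ onto the span of the $\psi_\sigma$ with $\sgn\sigma=\pm$ commutes with $G$. Its image has highest weight vector $\psi_{\Lambda_\pm}$, of weight $\omega_\pm$.

For a list $\beta=(b_1,\dots,b_r)$, put
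\[e_\beta=e_{b_1}\cdots e_{b_r},\qquad e_\beta^*=e_{-b_r}\cdots e_{-b_1},\qquad\partial_\beta=\partial_{b_1}\cdots\partial_{b_r}.\]
For a node $i$, put $E_i=e_{\Lambda_i}$ and $E_i^*=e^*_{\Lambda_i}$. Conjugation by $B_+$ rescales $E_i$, and conjugation by $B_-$ rescales $E_i^*$. At step $k$ of a walk, the longer of the lists $\Lambda_{c_k},\Lambda_{c_{k+1}}$ is the shorter one followed by a list $\beta_k$. This list has two entries if the step involves a spin node, and one otherwise.

\begin{defn}\label{def:trace}
Let $c$ be a spin walk, and let $c_j$ be its last spin node. Starting from $L_1'=E_p^*$, define $L_1,\dots,L_j\in\Cl$ by
\[L_k=\begin{cases}L'_kh_k\pi_{c_k}&\text{if $c_k$ is a spin node},\\ h_k^{-1}L'_kh_k&\text{otherwise},\end{cases}
\qquad
L'_{k+1}=\begin{cases}e^*_{\beta_k}L_k&\text{if step $k$ is an ascent},\\ \partial_{\beta_k}L_k&\text{otherwise}.\end{cases}\]
Starting from $R_m=E_q$, define $R_{m-1},\dots,R_j\in\Cl$ by
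\[R_k=\begin{cases}(h_{k+1}R_{k+1}h_{k+1}^{-1})\,e_{\beta_k}&\text{if step $k$ is a descent},\\ \partial_{-b}(h_{k+1}R_{k+1}h_{k+1}^{-1})&\text{if step $k$ is an ascent, with }\beta_k=(b).\end{cases}\]
Put $f_c=\tr_S(L_jR_j)$.
\end{defn}

\begin{lem}\label{lem:trmonic}
For a spin walk $c$, the function $f_c$ is $c$-monic.
\end{lem}

\begin{proof}
The function depends on $h_1$ only through $L_1$, and linearly so. Let $\gamma\in B_-$. If $p$ is not a spin node, then $\gamma^{-1}E_p^*\gamma=\omega_p(\gamma)E_p^*$. If it is, then $E_p^*$ kills every basis vector except $\psi_{\Lambda_p}$, so $E_p^*\gamma=\omega_p(\gamma)E_p^*$. This gives the semi-invariance.

Put $h_1=1$, so that $L_1=E_p^*$. If $j>1$, then $L_2'=E^*_{c_2}$. So $f_c$ becomes $f_{(c_2,\dots,c_m)}$, and we finish by induction on $m$.

Suppose $j=1$. Each $R_k$ lies in $\Cl^{\le r}$ with $r=|\Lambda_{c_k}|$; let $\bar R_k$ be its image in $\bigwedge^rV$. Let $\xi_k$ be the functional on $\bigwedge^rV$ that takes the coefficient of $\bigwedge_{a\in\Lambda_{c_k}}e_a$. Up to sign, $\tr(E_p^*R_1)$ is the coefficient of $\psi_{\Lambda_p}$ in $R_1\psi_{-\Lambda_p}$. A monomial of degree at most $n$ contributes only if it flips all $n$ coordinates, so this coefficient is $\pm\xi_1(\bar R_1)$. Next, $\bar R_k$ comes from $h_{k+1}\bar R_{k+1}$ by wedging or contracting with the basis vectors listed in $\beta_k$. Therefore
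\[\xi_k(\bar R_k)=\pm\xi_{k+1}(h_{k+1}\bar R_{k+1}).\]
As $c_{k+1}$ is not a spin node, $\xi_{k+1}\circ\gamma=\omega_{c_{k+1}}(\gamma)\,\xi_{k+1}$. Starting from $\xi_m(\bar R_m)=1$, downward induction shows that $\xi_k(\bar R_k)$ is $(c_{k+1},\dots,c_m)$-monic. The case $k=1$ completes the proof.
\end{proof}

\begin{defn}\label{def:adm}
Let $c$ be a spin walk, and let $d_k$ be the number of descents among its first $k-1$ steps. Call $c$ \textbf{coherent} if the sign $\kappa=(-1)^{d_k}c_k$ is the same at all spin nodes $c_k$ of the walk. In that case, let $\Sigma$ be the set of sign sets $\sigma\supseteq\Lambda_p$ with $\sgn\sigma=\kappa$, and put
\[D(A)=\min_{\sigma\in\Sigma}|A\setminus\sigma|,\qquad d(c)=\asc(c)+\operatorname{level}(p)-(n-1).\]
Call $c$ \textbf{$w$-admissible} if it is coherent and $D(w\Lambda_q)>d(c)$.
\end{defn}

Note that $d(c)=d_j+r_j\ge0$, where $r_j$ is the number of ascents after the last spin node $c_j$. Note also that $\sgn\tau=(-1)^{D(\tau)}\kappa$ for every sign set $\tau$.

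\begin{lem}\label{lem:trvanish}
If a spin walk $c$ is $w$-admissible, then $f_c$ vanishes when $B_-g\in X_w$, and $c$ is $y$-admissible for all $y\ge w$.
\end{lem}

\begin{proof}
For $d\ge0$, let $S_{>d}$ be the span of the $\psi_\tau$ with $D(\tau)>d$. Each generator of $\Cl$ flips one coordinate, so
\[S_{>0}=\ker(E_p^*\pi_\kappa),\qquad S_{>d}=\{\psi\in S\mid\Cl^{\le d}\psi\subseteq S_{>0}\}.\]
Hence $S_{>d}$ is $B_-$-stable, and $\Cl^{\le r}S_{>d}\subseteq S_{>d-r}$ for $r\le d$. The image of $E_q$ is $B_+$-stable and is spanned by the $\psi_\tau$ with $\tau\supseteq\Lambda_q$. Thus, for $g\in B_-wB_+$, the inequality $D(w\Lambda_q)>d(c)$ is equivalent to
\begin{equation}\label{eq:closed}
g\,(\im E_q)\subseteq S_{>d(c)}.
\end{equation}
This is a closed condition, so it holds over all of $X_w$. In particular $c$ is $y$-admissible for $y\ge w$.

Put $P_k=h_1\cdots h_k$, with $P_0=1$. We claim that, for $k\le j$:
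\begin{itemize}
\item[(a)] $L'_k$ kills $P_{k-1}^{-1}S_{>d_k+1}$;
\item[(b)] $L_k$ kills $P_k^{-1}S_{>d_k+1}$, and it kills $P_k^{-1}S_{>d_k}$ if $c_k$ is a spin node.
\end{itemize}
For $k=1$, (a) holds because every sign set $\tau\supseteq\Lambda_p$ has $D(\tau)\le1$. The first part of (b) is immediate from (a). The second follows because coherence gives $\pi_{c_k}S_{>d_k}\subseteq S_{>d_k+1}$. It remains to deduce (a) for $k+1$ from (b). At an ascent, $d_{k+1}=d_k$, and left multiplication does not shrink the kernel. At a descent, $d_{k+1}=d_k+1$ and $L'_{k+1}\in\Cl\cdot L_k\cdot\Cl^{\le|\beta_k|}$. Moreover
\[\Cl^{\le|\beta_k|}P_k^{-1}S_{>d_k+2}\subseteq P_k^{-1}S_{>d_k+2-|\beta_k|}.\]
By (b), $L_k$ kills this space, both when $|\beta_k|=1$ and when $c_k$ is a spin node. The claim follows.

Right multiplication does not enlarge an image, and $\im(\partial_aX)\subseteq\Cl^{\le1}\im X$. So $\im R_j\subseteq h_{j+1}\cdots h_m\,\Cl^{\le r_j}\im E_q$. By \eqref{eq:closed},
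\[P_j\im R_j\subseteq\Cl^{\le r_j}\,g\,(\im E_q)\subseteq S_{>d(c)-r_j}=S_{>d_j}.\]
By (b), $L_jR_j=0$.
\end{proof}

\begin{ex}
In type $D_4$, let $c=(+,2,1)$ and $w=s_+s_2s_1$. Then $\Sigma=\{\Lambda_+\}$, $d(c)=0$ and $w\Lambda_1=\{-4\}$, so $c$ is $w$-admissible. Writing $h\cdot e=heh^{-1}$, we have
\[f_c=\tr_S\big(E_+^*\,h_1\pi_+\,(h_2h_3\cdot e_1)(h_2\cdot e_2)\,e_3e_4\big).\]
This vanishes whenever $g\cdot e_1$ lies in the span of $e_{-4},\dots,e_{-1}$.\qed
\end{ex}

\subsection{Test Systems from Walks}

\begin{lem}\label{lem:extend}
If $c$ is a $w$-admissible walk and $w\alpha_q$ is a positive root, then $c$ can be extended by one step to a $w$-admissible walk.
\end{lem}

\begin{proof}
The weight $\mu=\sum_{a\in\Lambda_p}\epsilon_a$ is dominant. Put $\mu_a=(\mu,\epsilon_a)$; this is $1$ if $a\in\Lambda_p$, is $-1$ if $-a\in\Lambda_p$, and is $0$ otherwise. In the first two cases below, $q$ is not a spin node, and we put $A=w\Lambda_{q-1}$, $a=w(q)$ and $b=w(q+1)$. Positivity of $w\alpha_q$ gives $\mu_a\ge\mu_b$.

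\emph{Case 1: $c$ is linear.} Let $r=\asc(c)$. If $|A\setminus\Lambda_p|>r$, then $q>1$ and $(c,q-1)$ is admissible. Otherwise $|A\setminus\Lambda_p|=r$ and $a\notin\Lambda_p$. Then $b\notin\Lambda_p$ as well, so $|w\Lambda_{q+1}\setminus\Lambda_p|=r+2$. Thus $(c,q+1)$ is admissible if $q+1$ is a node. In type $A$ it is a node, because $q-p+2\le r+2\le n-p$.

This leaves $q=n-2$ in type $D$. Choose the sign so that $w(\pm n)\notin\Lambda_p$. Then $|w\Lambda_\pm\cap\Lambda_p|=n-r-3$. Every sign set $\sigma\supseteq\Lambda_p$ therefore satisfies
\[|w\Lambda_\pm\setminus\sigma|=|\sigma\setminus w\Lambda_\pm|\ge|\Lambda_p\setminus w\Lambda_\pm|=p-n+r+3.\]
The spin walk $(c,\pm)$ is coherent and has $d(c,\pm)=p-n+r+2$, so it is admissible.

\emph{Case 2: $c$ is a spin walk and $q$ is not a spin node.} Let $d=d(c)$. If $D(A)>d$, then $q>1$ and $(c,q-1)$ is admissible. Otherwise choose $\sigma\in\Sigma$ with $|A\setminus\sigma|\le d$. Admissibility forces $a\notin\sigma$, so $\mu_b\le\mu_a\le0$. If $\mu_b=0$, then $\mu_a=0$. Flipping coordinates $|a|$ and $|b|$ of $\sigma$ then gives $\sigma'\in\Sigma$ with $|w\Lambda_q\setminus\sigma'|\le d$, a contradiction. Hence $-b\in\Lambda_p$, and so $D(w\Lambda_{q+1})\ge d+2$. If $q<n-2$, append $q+1$. If $q=n-2$, append the spin node that keeps the walk coherent. In either case $\Sigma$ is unchanged, $d$ rises by one, and the new endpoint $q'$ has $\Lambda_{q'}\supseteq\Lambda_{q+1}$. So the new walk is admissible.

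\emph{Case 3: $q$ is a spin node.} Let $d=d(c)=d_m$ and $A=w\Lambda_{n-2}$, and write $w\Lambda_q=A\cup\{a,b\}$. Then $w\alpha_q=\epsilon_a+\epsilon_b$, so $\mu_a+\mu_b\ge0$. Coherence gives $D(w\Lambda_q)\equiv d\pmod2$, and therefore $D(w\Lambda_q)\ge d+2$. Suppose that some $\sigma\in\Sigma$ has $|A\setminus\sigma|\le d$. Then $a,b\notin\sigma$, so $\mu_a,\mu_b\le0$, and both are zero. Flipping coordinates $|a|$ and $|b|$ gives $\sigma'\in\Sigma$ with $|w\Lambda_q\setminus\sigma'|\le d$, a contradiction. Thus $D(A)>d$, and $(c,n-2)$ is admissible.
\end{proof}

A group $G$ of type $C_n$, $B_n$ or $G_2$ is the fixed group of a pinned automorphism of the simply connected group $\hat G$ of type $A_{2n-1}$, $D_{n+1}$ or $D_4$, respectively \cite[Section 8]{St}. We treat $B_2$ as $C_2$, and in types $A$ and $D$ we take $\hat G=G$. The nodes of $G$ are the orbits of nodes of $\hat G$, and no orbit contains two adjacent nodes. We have $B_\pm\subseteq\hat B_\pm$, $s_i=\prod_{k\in i}\hat s_k$ and $a_i(t)=\prod_{k\in i}\hat a_k(t)$. For $k\in i$, the weight $\hat\omega_k$ restricts to $\omega_i$. For $w\in W$, we have $ws_i>w$ exactly when $w\hat\alpha_k$ is positive for all $k\in i$.

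\begin{prop}\label{prop:classical}
Let $G$ have type $A$, $B$, $C$, $D$ or $G_2$. Let $\A_w$ consist of the sequences of orbits of the $w$-admissible walks of $\hat G$. To each such sequence attach the restriction of $f_c$ to $G^m$, for any $w$-admissible walk $c$ lying over it. This is a test system.
\end{prop}

\begin{proof}
Admissibility bounds $\asc(c)$, and hence the length of $c$, so $\A_w$ is finite. The restrictions are monic by Lemmas \ref{lem:det} and \ref{lem:trmonic}. Since $B_-wB_+\subseteq\hat B_-w\hat B_+$, Lemmas \ref{lem:det} and \ref{lem:trvanish} give (T1). If $ws_i<w$ in $W$, the same holds in the Weyl group of $\hat G$, so these lemmas also give $\A_{ws_i}\subseteq\A_w$. The one-node walk $(k)$ is $w$-admissible exactly when $w\Lambda_k\ne\Lambda_k$, which holds for some $k$ if $w\ne e$. This proves (T2). Lemma \ref{lem:extend} gives (T3), because adjacent nodes lie in different orbits.
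\end{proof}

\begin{ex}
In type $C_2$, the nodes are the orbits $1=\{1,3\}$ and $2=\{2\}$ of $A_3$. Let $Q=(1,2,1,2)$ and $w=s_1s_2$. Since $w\Lambda_2=\{2,4\}$, the walk $c=(1,2)$ is $w$-admissible, and
\[f_c=\begin{vmatrix}g_{11}&g_{12}\\(h_2)_{21}&(h_2)_{22}\end{vmatrix}.\]
The first two rows of $g_Q$ begin with $(t_1t_3-t_2,\ t_3-t_1t_4)$ and $(t_3,\ -t_4)$. The cuttings in which $Q_1$ has $4$, $2$ and $0$ letters give
\[t_1t_3-t_2,\qquad t_1t_4-t_3,\qquad t_2t_4-t_3^2.\]
Their leading terms generate $J_{Q,w}$. The entries $g_{11}$ and $g_{12}$ already generate $I_{Q,w}$, but they do not form a Gr\"obner basis.\qed
\end{ex}

\subsection{Test Systems in Arbitrary Type}
Let $W_i$ be the subgroup generated by the $s_j$ with $j\ne i$. We use Ramanathan's theorem \cite{Ra}, \cite[Section 3.5]{BK}: in the section ring of an ample line bundle on a partial flag variety, the ideal of a Schubert variety is generated in degree one. Apply this to the weight $\omega_i$ and pull back to $G$. It follows that, if $y$ is the shortest element of $W_iy$, then the ideal of $\overline{B_-yB_+}$ in $\K[G]$ is generated by functions $\theta_1,\dots,\theta_r$ with $\theta_a(\gamma g)=\omega_i(\gamma)\theta_a(g)$ for $\gamma\in B_-$.

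\begin{prop}\label{prop:general}
Every $G$ has a test system.
\end{prop}

\begin{proof}
Given $w$ and a sequence $c=(c_1,\dots,c_m)$ with $c_k\ne c_{k+1}$ for all $k$, let $y_1$ be the shortest element of $W_{c_1}w$, and let $y_{k+1}$ be the shortest element of $W_{c_{k+1}}y_k$. Put $c$ in $\A_w$ if $y_m\ne e$. In that case $c_k$ is a left descent of $y_k$, so $\ell(y_{k+1})<\ell(y_k)$. Hence $\A_w$ is finite.

If $w\ne e$, then $w\notin W_i$ for some $i$, so $(i)\in\A_w$. Passing to shortest coset representatives preserves Bruhat order, and (T2) follows. For (T3), note that a reduced word for $y_m$ is a suffix of one for $w$. If $ws_i>w$, then $y_m$ therefore has a right descent $j\ne i$. So $y_m\notin W_j$ and $(c,j)\in\A_w$.

We construct $f_{c,w}$ by induction on $m$. Take $\theta_1,\dots,\theta_r$ as above for $i=c_1$ and $y=y_1$. Let $f'=f_{(c_2,\dots,c_m),y_1}$ if $m>1$, and $f'=1$ if $m=1$. Then
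\[f'=\sum_a\rho_a\cdot\theta_a(h_2\cdots h_m)\qquad\text{for some }\rho_a\in\K[G^{m-1}].\]
For $m>1$ this follows from (T1), because multiplication $G^{m-1}\to G$ is a projection after a change of coordinates. For $m=1$ it holds because $y_1\ne e$, so that some $\theta_a(1)\ne0$. Define
\[f_{c,w}=\sum_a\rho_a(h_2,\dots,h_m)\,\theta_a(h_1h_2\cdots h_m).\]
This function is $c$-monic. It satisfies (T1) because $X_w\subseteq X_{y_1}$.
\end{proof}

\subsection{The Main Result}

\begin{thm}\label{thm:main}
Define the sets $\G_{Q,w}$ by the test system of Proposition \ref{prop:classical} if $G$ has type $A$, $B$, $C$, $D$ or $G_2$, and by that of Proposition \ref{prop:general} otherwise. Let $u,v,w\in W$.
\begin{enumerate}
\item For every word $Q$, the set $\G_{Q,w}$ is a lexicographic Gr\"obner basis for $I_{Q,w}$. In particular, if $Q$ is any reduced word for $v$, it is a Gr\"obner basis for the Kazhdan--Lusztig ideal of $\Omega_v^\circ\cap X_w$.
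\item Let $Q$ and $\widetilde Q$ be any reduced words for $v$ and $vw_0$. Then $\G_{Q,w}\cup\G_{\widetilde Q,uw_0}\subseteq\K[t,\tilde t]$ is a Gr\"obner basis for the ideal of $\mathcal M^u_{v,w}$, for the lexicographic order with $t_1\succ t_2\succ\cdots\succ\tilde t_1\succ\tilde t_2\succ\cdots$. The initial ideal is $J_{Q,w}+J_{\widetilde Q,uw_0}$.
\end{enumerate}
All the leading terms are squarefree, and they are given by Lemma \ref{lem:lead}.
\end{thm}

\begin{proof}
Part (1) is Lemma \ref{lem:key}. By \eqref{eq:product}, the ideal in (2) is $I_{Q,w}+I_{\widetilde Q,uw_0}$. The two summands have Gr\"obner bases in disjoint sets of variables, so their union is a Gr\"obner basis by Buchberger's criterion.
\end{proof}

\section{On Essential Minors of Richardson Patch Ideals in Type $A$}\label{sec:minors}

Now let $W=S_n$, and view the flag variety as $B_-\backslash GL_n$. The matrix of a permutation $v$ has its $1$s in the positions $(v(j),j)$. The patch $U_v$ is the space of matrices $\mathbf Z^{(v)}$ with $1$ in position $(v(j),j)$, zeros below it, and a variable $z_{ij}$ in each position with $i<v(j)$. Put $\delta_{ij}=v^{-1}(i)-j$. Let $\mathbf x$ be the set of variables with $\delta_{ij}>0$, and $\mathbf y$ the set with $\delta_{ij}<0$. Then $\Omega_v^\circ=\{\mathbf y=0\}$ and $X_v^\circ=\{\mathbf x=0\}$. The torus acts through the $\mathbb Z^n$-grading $\deg z_{ij}=\epsilon_{v^{-1}(i)}-\epsilon_j$. Every minor is homogeneous. The graded pieces are finite dimensional, since $v(j)-i$ is positive and is a linear function of $\deg z_{ij}$.

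The \textbf{essential minors} of $w$ in a matrix \cite{Fu} are the minors of size $1+|w\Lambda_q\cap\Lambda_p|$ in its northwest $p\times q$ submatrix, for all $(p,q)$ such that
\[w(q)>p\ge w(q+1)\qquad\text{and}\qquad w^{-1}(p)>q\ge w^{-1}(p+1).\]
Let $\mathcal E$ be the set of essential minors of $w$ in $\mathbf Z^{(v)}$. Let $\widetilde{\mathcal E}$ be the set of essential minors of $uw_0$ in $\mathbf Z^{(v)}w_0$; these are northeast minors of $\mathbf Z^{(v)}$. We call $\mathcal E\cup\widetilde{\mathcal E}$ the essential minors of $\mathcal M^u_{v,w}$. They vanish on $\mathcal M^u_{v,w}$, which is nonempty exactly when $w\le v\le u$.

\begin{thm}[{\cite[Theorem 2.1]{WY}; see also \cite[Section 4.2]{Ne}}]\label{thm:wy}
The set $\mathcal E|_{\mathbf y=0}$ is a Gr\"obner basis for the ideal of $\Omega_v^\circ\cap X_w$ in $\K[\mathbf x]$. The term order is lexicographic, with variables further right being larger, and with higher variables being larger within a column.
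\end{thm}

The matrix $\mathbf Z^{(v)}w_0$ is $\mathbf Z^{(vw_0)}$ with the roles of $\mathbf x$ and $\mathbf y$ exchanged. So $\widetilde{\mathcal E}|_{\mathbf x=0}$ is a Gr\"obner basis for the ideal of $X_v^\circ\cap\Omega_u$ in $\K[\mathbf y]$, for the mirror image order.

\begin{defn}\label{def:order}
Give $z_{ij}$ the positive weight $\nu(z_{ij})=n\,(v(j)-i)-|\delta_{ij}|$. The term order $\succ_\nu$ compares monomials first by weight. It breaks ties lexicographically, with $\mathbf x$ before $\mathbf y$, and with $\mathbf x$ and $\mathbf y$ ordered as above.
\end{defn}

\begin{lem}\label{lem:weight}
Let $f$ be $\mathbb Z^n$-homogeneous. If $f|_{\mathbf y=0}\ne0$, then $\init_{\succ_\nu}(f)=\init_{\succ_\nu}(f|_{\mathbf y=0})$. The same holds with $\mathbf x$ in place of $\mathbf y$.
\end{lem}

\begin{proof}
The sums of $v(j)-i$ and of $\delta_{ij}$ over the factors of a monomial depend only on its degree. So there are constants $C$ and $C'$ such that every monomial of $f$ has weight
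\[C-2\sum_{\text{factors in }\mathbf y}|\delta_{ij}|\;=\;C'-2\sum_{\text{factors in }\mathbf x}|\delta_{ij}|.\]
If $f$ has monomials free of $\mathbf y$, these are therefore exactly its monomials of largest weight. The same is true for $\mathbf x$.
\end{proof}

\begin{thm}\label{thm:minors}
Let $w\le v\le u$ in $S_n$. The essential minors $\mathcal E\cup\widetilde{\mathcal E}$ form a Gr\"obner basis, with respect to $\succ_\nu$, for the vanishing ideal $I$ of $\mathcal M^u_{v,w}$. The initial ideal is squarefree, and it is the sum of the initial ideals of $\Omega_v^\circ\cap X_w$ and $X_v^\circ\cap\Omega_u$.
\end{thm}

\begin{proof}
Let $J_{\mathbf x}\subseteq\K[\mathbf x]$ and $J_{\mathbf y}\subseteq\K[\mathbf y]$ be these two initial ideals, and let $J$ be the ideal that they generate in $\K[\mathbf x,\mathbf y]$. By Theorem \ref{thm:wy} and Lemma \ref{lem:weight},
\[J\subseteq\langle\init_{\succ_\nu}(\mathcal E\cup\widetilde{\mathcal E})\rangle\subseteq\init_{\succ_\nu}(I).\]
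The ring $\K[\mathbf x,\mathbf y]/J=\K[\mathbf x]/J_{\mathbf x}\otimes\K[\mathbf y]/J_{\mathbf y}$ has the same $\mathbb Z^n$-graded Hilbert function as the coordinate ring of $(\Omega_v^\circ\cap X_w)\times(X_v^\circ\cap\Omega_u)$. By Lemma \ref{lem:kwy}, this is also the Hilbert function of $\K[\mathbf x,\mathbf y]/I$. So both inclusions are equalities. Each variable occurs once in $\mathbf Z^{(v)}$, so every term of a minor is squarefree.
\end{proof}

When $u=w_0$, the set $\widetilde{\mathcal E}$ is empty, and we recover the Gr\"obner basis and the initial ideal of \cite{Ne}. The last example shows why the order has to change.

\begin{ex}
Let $v=w=132$ and $u=231$. Then
\[\mathbf Z^{(v)}=\begin{pmatrix}1&z_{12}&z_{13}\\0&z_{22}&1\\0&1&0\end{pmatrix},\qquad\mathcal E=\{z_{22}\},\qquad\widetilde{\mathcal E}=\{z_{13}z_{22}-z_{12}\},\]
with $\mathbf x=\{z_{22}\}$. The order of \cite{Ne} is lexicographic with $\mathbf x$ before $\mathbf y$. It selects $z_{22}$ and $z_{13}z_{22}$, and so misses $z_{12}\in I$. In our order $\nu(z_{12})=5>3=\nu(z_{13}z_{22})$, and the leading terms are $z_{22}$ and $z_{12}$.\qed
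\end{ex}

\end{document}
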